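\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\e}{\epsilon}
\begin{document}

\title{The exact price of recursion in the estimation of a multivariate probability density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much accuracy is lost when a kernel density estimator is required to be recursive. For every kernel, we construct a stochastic approximation algorithm that meets the risk bound of Rosenblatt's estimator with $P_*$ times as many observations. The constant $P_*$ is explicit, and is below $1.1417$ for all dimensions and smoothness indices. We prove that it is optimal in the minimax sense, for pointwise and for integrated risk, over all stepsizes and all sequences of kernels. For twice differentiable densities on the line, the efficiency rises from the value $0.943$ of Wolverton and Wagner's estimator to $0.973$. When $m$ numbers may be stored per point, the smallest loss is of exact order $m^{-3}$.
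\end{abstract}

\noindent{\bf Key words and phrases:} Density estimation; Stochastic approximation algorithm; Minimax constant.

\section{Introduction}

A recursive density estimator keeps one number for each point at which the density is estimated, and revises it when an observation arrives. The first such version of the estimator of Rosenblatt (1956) is due to Wolverton and Wagner (1969). Weighted variants were studied by Deheuvels (1973), Wegman and Davies (1979), and Hall and Patil (1994).

Let $X_1,X_2,\ldots$ be independent $\R^d$-valued random vectors with common density $f$. Mokkadem, Pelletier and Slaoui (2009), hereafter MPS, placed all these estimators within the stochastic approximation algorithm
\begin{equation}\label{mps}
f_n(x)=(1-\gamma_n)f_{n-1}(x)+\gamma_nh_n^{-d}K\Big(\frac{x-X_n}{h_n}\Big).
\end{equation}
For a fixed second-order kernel and regularly varying $(\gamma_n)$ and $(h_n)$, they showed that the mean squared error (MSE) and its integral (MISE) are minimized by Wolverton and Wagner's stepsize $\gamma_n=1/n$. The efficiency relative to Rosenblatt's estimator is then
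$$\rho(d)=\Big[2^4\Big(\frac{d+2}{d+4}\Big)^{2d+4}\Big]^{1/(d+4)}.$$

Later work has dealt with bandwidth selection (Slaoui (2014), Comte and Marie (2019)) and with estimators that store more. Hall and Patil (1994) had already improved on $\rho(1)$ in this way. In regression, Yang and Yao (2021) store $m$ sets of statistics and guarantee a loss of efficiency of order $1/m$; the values $\rho(1)=0.943$ and $\rho(2)=0.924$ are still their benchmark. Quan and Lin (2022) study the memory needed to reach optimal rates, and Leung and Chan (2022) improve the constants of on-line estimators of a long-run variance. We know of no earlier determination of the best constant over all recursive density estimators.

Our aim is to find this constant. We first show that any kernel can be transformed so that the recursion costs only an explicit factor $P_*$ in sample size. This gives an algorithm of the form \eqref{mps} whose efficiency exceeds $\rho(d)$ in every dimension. Its stepsize is $\kappa_*/n$ with $\kappa_*<1$.

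We then prove that $P_*$ cannot be improved. Once the kernel is free, a comparison at a single density is no longer informative, since the leading bias term can be cancelled. We therefore use the two classical minimax problems in which the best nonrecursive kernel is known: the pointwise problem of Sacks and Ylvisaker (1981), and the Sobolev problem of Pinsker (1980) and Efromovich and Pinsker (1982). In both, the lower bound holds for arbitrary real stepsizes and for kernels that change arbitrarily with $n$. The same method shows that $\rho(d)$ is the exact pointwise limit for nonnegative kernels, settles the case of bias-aware confidence intervals, and gives the exact order of the loss with $m$ stored numbers.

Section \ref{main} states the results, Section \ref{num} gives numerical values, and Section \ref{proofs} contains the proofs.

\section{Assumptions and main results}\label{main}

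We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2=L^2(\R^d)$, $\hat g(\xi)=\int e^{i\xi\cdot u}g(u)du$, and $\omega_d$ for the volume of the unit ball. Given a smoothness index $\beta>0$, we set
$$q=\frac d\beta,\qquad s=\frac1{q+2},\qquad T_\theta g(u)=\theta^{-q}g(\theta^{-1/\beta}u).$$
Thus $qs+2s=1$, $T_\theta K$ is the kernel $K$ with bandwidth $\theta^{1/\beta}$, and $\|T_\theta g\|^2=\theta^{-q}\|g\|^2$. The setting of MPS corresponds to $\beta=2$. Balancing bias and variance leads to
$$\Phi(a,b)=\inf_{z>0}\,(az^2+bz^{-q})=\Big(\frac a{qs}\Big)^{qs}\Big(\frac b{2s}\Big)^{2s}.$$

\begin{defi}
An estimator is \emph{linear} if $f_n(x)=g_n(x)+\sum_{j=1}^nG_{n,j}(x-X_j)$ with nonrandom $g_n,G_{n,j}\in L^2$. It is \emph{recursive} if
\begin{equation}\label{rec}
f_n(x)=(1-\gamma_n)f_{n-1}(x)+H_n(x-X_n)
\end{equation}
with nonrandom $\gamma_n\in\R$ and $f_0,H_n\in L^2$.
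\end{defi}

For $\kappa>s$, we set
$$p=q+\frac\kappa s,\qquad v(\kappa)=\frac{s^2p^2}{2(\kappa-s)},\qquad P(\kappa)=v(\kappa)\Big(\frac p{p+1}\Big)^q,\qquad \bar g=\int_0^1T_\theta g\;p\theta^{p-1}d\theta .$$

\begin{prop}\label{P:1}
The function $P$ has a unique minimizer $\kappa_*=s(p_*-q)$, and $\kappa_*<1$. Here
$$p_*=\frac{q+1+\sqrt{(q+1)(5q+9)}}2,\qquad P_*:=P(\kappa_*)=\frac{p_*^2}{2(q+2)(p_*-q-1)}\Big(\frac{p_*}{p_*+1}\Big)^q .$$
With $\varphi=(1+\sqrt5)/2$, we have $P_*<\frac12\varphi^3e^{-1/\varphi}=1.1416\ldots$ for all $q$, and this bound is the limit of $P_*$ as $q\to\infty$.
\end{prop}

\subsection{Bias and variance}

Let $K$ be a kernel, $\theta_1>0$, and $\theta_n=\theta_1n^{-s}$. We set $f_1(x)=T_{\theta_1}\bar K(x-X_1)$ and, for $n\geq2$,
\begin{equation}\label{alg}
f_n(x)=T_{\theta_n}\bar K(x-X_n)+\Big(1-\frac1n\Big)^\kappa\Big[f_{n-1}(x)-T_{\theta_{n-1}}\bar K(x-X_n)\Big].
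\end{equation}
This is a recursive estimator with $n\gamma_n\to\kappa$. The bracket uses the new observation to cancel the bias left by the previous bandwidth. A correction of this form is used by Cutkosky and Orabona (2019) in stochastic optimization.

\begin{theor}[Bias and variance]\label{T:1}
Let $K\in L^2$ be bounded and continuous, and let $\kappa>s$. For every density $f$ and every $n\ge1$, the estimator \eqref{alg} satisfies
$$\E f_n(x)=\int_0^1(T_{\theta\theta_n}K*f)(x)\,p\theta^{p-1}d\theta,$$
$$\Var f_n(x)\le v(\kappa)\frac{\|f\|_\infty\|K\|^2}{n\theta_n^q},\qquad \int\Var f_n(x)dx\le v(\kappa)\frac{\|K\|^2}{n\theta_n^q}.$$
\end{theor}

Suppose that $T_\theta K*f-f$ is bounded by $B\theta$ for all $\theta$, at a point or in $L^2$. Set $V=\|f\|_\infty\|K\|^2$ in the first case and $V=\|K\|^2$ in the second. The standard risk bound for Rosenblatt's estimator is then $\Phi(B^2,V)n^{-2s}$. By Theorem \ref{T:1}, the bias of \eqref{alg} is at most $B\theta_np/(p+1)$. With the best $\theta_1$, its risk is therefore at most
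$$\Phi(B^2,V)\,\big(n/P(\kappa)\big)^{-2s}\qquad\text{for all }n\geq1.$$
The same constant is obtained with a fixed kernel in \eqref{mps}.

\begin{coro}\label{C:1}
Let $\beta=2$. Let $K$ be continuous, bounded, even in each coordinate, with $\int K=1$ and $\int|u|^2|K(u)|du<\infty$. Let $f$ be bounded, with bounded second derivatives that are continuous at $x$. Assume that $f(x)>0$ and that $B=\frac12\sum_i\partial_i^2f(x)\int u_i^2K(u)du\neq0$. Run \eqref{mps} with $\gamma_n=\kappa_*/n$, the kernel
$$K_*=\frac{(2p_*-q)\bar K-p_*K}{p_*-q},$$
and $h_n=cn^{-1/(d+4)}$ with the best $c$. The ratio of the optimal MSE of Rosenblatt's estimator with kernel $K$ to the MSE of $f_n(x)$ tends to $P_*^{-4/(d+4)}$, and this limit is larger than $\rho(d)$.
\end{coro}

\subsection{The optimal algorithm for point estimation}

We fix $L>0$ and consider two problems.
\begin{description}
\item[(P)] Let $\beta\le2$, $x\in\R^d$, and $A,r_0>0$ with $A\omega_dr_0^d\le1$. The risk $R_n$ is the supremum of the MSE at $x$ over all densities such that $f(x)\le A$ and
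$$|f(x+u)+f(x-u)-2f(x)|\le2L|u|^\beta\quad\text{for }|u|\le r_0 .$$
We set $K_0(u)=(q+1)\omega_d^{-1}(1-|u|^\beta)_+$ and $b_0=qs$.
\item[(I)] Let $\beta>0$. The risk $R_n$ is the supremum of the MISE over all densities $f\in L^2$ such that $(2\pi)^{-d}\int|\xi|^{2\beta}|\hat f(\xi)|^2d\xi\le L^2$. We set $\hat K_0(\xi)=(1-|\xi|^\beta)_+$, $b_0=1$, and $A=1$.
\end{description}
In both problems we write
$$R=\limsup_{n\to\infty}n^{2s}R_n,\qquad R_0=\Phi(L^2b_0^2,A\|K_0\|^2).$$
In (P) with $\beta=2$, $K_0$ is Epanechnikov's kernel. In (I), $R_0$ is Pinsker's constant. Part 1 below is classical and is included as the benchmark.

\begin{theor}[Exact minimax constant]\label{T:2}
The following holds in (P) and in (I).
\begin{enumerate}
\item The minimum of $R$ over linear estimators is $R_0$. It is attained by Rosenblatt's estimator with kernel $K_0$.
\item The minimum of $R$ over recursive estimators is $P_*^{2s}R_0$. It is attained by \eqref{alg} with $K=K_0$, $\kappa=\kappa_*$, and the best $\theta_1$.
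\item Among recursive estimators with $n\gamma_n\to\kappa\in\R$, the minimum of $R$ is $P(\kappa)^{2s}R_0$ if $\kappa>s$, and is infinite otherwise.
\end{enumerate}
\end{theor}

In particular, no choice of kernels makes the stepsize $1/n$ optimal. The next result shows that negative values in the update are needed to go beyond $\rho(d)$. It also shows that, in (P), nothing is gained in \eqref{mps} with a nonnegative kernel by giving up regular variation.

\begin{theor}[Nonnegative kernels]\label{T:3}
In (P), consider the estimators \eqref{rec} with $\gamma_n\in[0,1]$ and $H_n=\gamma_nK_n$, where the $K_n\in L^2$ are arbitrary probability densities. The minimum of $R$ is $P_+^{2s}R_0$, where
$$P_+=\frac12\Big(\frac{q+2}{q+1}\Big)^{q+1}>P_* .$$
It is attained by Wolverton and Wagner's estimator with kernel $K_0$. For $\beta=2$, $P_+^{-2s}=\rho(d)$.
\end{theor}

\subsection{The optimal algorithm for interval estimation}

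MPS observed that, for the same current bandwidth, a recursive estimator can have a smaller variance than Rosenblatt's, and hence give shorter undersmoothed intervals. The comparison is reversed for intervals that allow for the bias. In (P), let $B_n$ and $S_n$ be the suprema over the class of the absolute bias and of the standard deviation of $f_n(x)$. For $z>0$, consider the interval $f_n(x)\pm(B_n+zS_n)$, and set $\ell=\limsup n^s(B_n+zS_n)$.

\begin{coro}\label{C:2}
The minimum of $\ell$ is $\ell_0=L^{qs}(z^2AK_0(0)/2s)^s$ over linear estimators, and $P_*^s\ell_0$ over recursive estimators.
\end{coro}

\subsection{Algorithms with a larger memory}

We say that an estimator has \emph{memory $m$} if $f_n(x)=c_n^\top Z_n(x)$, where
$$Z_n(x)=M_nZ_{n-1}(x)+\mathbf H_n(x-X_n)\in\R^m,$$
with nonrandom $c_n\in\R^m$, $M_n\in\R^{m\times m}$, and $Z_0,\mathbf H_n\in(L^2)^m$. Let $R^{(m)}$ be the infimum of $R$ over these estimators.

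\begin{theor}[Exact order of the loss]\label{T:4}
In (P) and in (I), there are constants $c,C>0$ such that, for all $m\geq1$,
$$1+cm^{-3}\le R^{(m)}/R_0\le1+Cm^{-3}.$$
\end{theor}

Thus no finite memory gives full efficiency, and in particular $P_*>1$. We do not determine the exact value of $R^{(m)}$ for $m\geq2$. Our lower bounds concern linear recursions with nonrandom coefficients, and the optimal algorithms use the parameters of the class.

\section{Numerical values}\label{num}

The table evaluates the above formulas for $\beta=2$. The rows $P_+$ and $P_*$ are factors in sample size, and the last two rows are efficiencies.
\begin{center}
\begin{tabular}{l|ccccc}
$d$&1&2&3&4&10\\ \hline
$\kappa_*$&0.931&0.882&0.846&0.819&0.734\\
$P_+$&1.076&1.125&1.160&1.185&1.261\\
$P_*$&1.035&1.056&1.070&1.080&1.108\\
$\rho(d)$&0.943&0.924&0.919&0.919&0.936\\
$P_*^{-2s}$&0.973&0.964&0.962&0.962&0.971
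\end{tabular}
\end{center}
In each case, slightly more than half of the loss of efficiency is removed. The kernel in \eqref{alg} is explicit. With $k=p-q$, in (P),
$$\bar K_0(u)=\frac{pK_0(0)}{k(k-1)}\big(k-1-k|u|^\beta+|u|^{k\beta}\big)\un_{|u|\le1}.$$
In (I), the Fourier transform of $\bar K_0$ equals $1-p|\xi|^\beta/(p+1)$ for $|\xi|\le1$, and $|\xi|^{-p\beta}/(p+1)$ otherwise.

\section{Proofs}\label{proofs}

Throughout, we set
$$k=p-q=\kappa/s,\qquad g^\sharp=(2p-q)\bar g-pg,\qquad g_t(u)=g(t^{s/\beta}u).$$
The last notation is used only for test functions and their combinations. We have $(g_t)_{t'}=g_{tt'}$ and $\|g_t\|=t^{s-1/2}\|g\|$, and $t\mapsto g_t$ is continuous in $L^2$.

A \emph{test} is a nonzero function $\psi$ of the following kind.
\begin{itemize}
\item In (P), $\psi$ is bounded and compactly supported, and $[\psi]:=\sup_{u\neq0}|\psi(u)-\psi(0)|/|u|^\beta$ is finite.
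\item In (I), $\hat\psi$ is real, even, bounded and compactly supported. We set $[\psi]:=(2\pi)^{-d}\int|\xi|^\beta|\hat\psi(\xi)|d\xi$.
\end{itemize}
In both cases $\psi_t(0)=\psi(0)$ and $[\psi_t]=t^s[\psi]$. The formula $\int g(|u|^\beta)du=q\omega_d\int_0^\infty g(r)r^{q-1}dr$ gives, in both problems, $b_0[K_0]=qsK_0(0)$ and $\|K_0\|^2=2sK_0(0)$. Hence
\begin{equation}\label{dual}
R_0=K_0(0)^2\big/\,\Phi\big([K_0]^2/L^2,\|K_0\|^2/A\big).
\end{equation}

We use three lemmas. The first is a weighted form of the fact that the identity minus the Ces\`aro operator is an isometry (Brown, Halmos and Shields (1965)).

\begin{lemma}\label{L:1}
For all $g\in L^2$, $\|g^\sharp\|=p\|g\|$.
\end{lemma}

The second is a two-point reduction of the kind used by Donoho (1994). Given an array $(\Gamma_{n,j})_{j\le n}$ in $L^2$ and a test $\psi$, we set
$$\mu_n=\sum_{j=1}^n\Gamma_{n,j},\qquad V_n=\sum_{j=1}^n\|\Gamma_{n,j}\|^2,\qquad D_n=\langle\mu_n,\psi_n\rangle .$$

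\begin{lemma}\label{L:2}
Consider a linear estimator with $R<\infty$, and let $0<L'<L$ and $0<A'<A$. There is a linear map $\Gamma:L^2\to L^2$ such that the array $\Gamma_{n,j}=\Gamma G_{n,j}$ satisfies, for every test $\psi$,
\begin{equation}\label{red}
\limsup_{n\to\infty}\Big\{\frac{L'^2}{[\psi]^2}\big(D_n-\psi(0)\big)^2+A'n^{2s}V_n\Big\}\le R .
\end{equation}
In (P), moreover, $n^sB_n\ge L|D_n-\psi(0)|/[\psi]-o(1)$ and $S_n^2\geq A'V_n$ for large $n$.
\end{lemma}

For any array, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\|\mu_n\|\le\sqrt{nV_n},\qquad |D_n|\le\|\psi\|\,n^s\sqrt{V_n}.
\end{equation}
The third lemma is the main step. It replaces $\|\psi\|$ by another constant when the array is recursive.

\begin{lemma}\label{L:3}
Let an array satisfy $\Gamma_{n,j}=(1-\gamma_n)\Gamma_{n-1,j}$ for $j<n$, and \eqref{red} for every test, with $R<\infty$. There is $\kappa\in[s,\infty)$, which depends only on $(\gamma_n)$ and equals $\lim n\gamma_n$ when this limit exists and is finite, such that, for every test,
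$$\liminf_{n\to\infty}\big(D_n-\Lambda(\psi)\,n^s\sqrt{V_n}\big)\le0,\qquad \Lambda(\psi)=\frac{\sqrt{2(\kappa-s)}}{sp}\,\|\bar\psi\| .$$
If all the $\Gamma_{n,j}$ are nonnegative, $\bar\psi$ may be replaced by its positive part.
\end{lemma}

The lemmas are proved in Section \ref{S:lem}, Theorems \ref{T:1}--\ref{T:4} in Sections \ref{S:1}--\ref{S:4}, and Proposition \ref{P:1} and the corollaries in Section \ref{S:cor}.

\subsection{Proof of Lemmas \ref{L:1}--\ref{L:3}}\label{S:lem}

\paragraph{Proof of Lemma \ref{L:1}.}
The integral defining $\bar g$ converges in $L^2$ because $p>q/2$. Since $\langle T_ag,T_bg\rangle=b^{-q}\langle T_{a/b}g,g\rangle$, integration over $a<b$ gives
$$\|\bar g\|^2=2\langle\bar g,g\rangle\int_0^1pb^{2p-q-1}db=\frac{2p}{2p-q}\langle\bar g,g\rangle .$$
The first two terms in the expansion of $\|(2p-q)\bar g-pg\|^2$ therefore cancel.

\paragraph{Proof of Lemma \ref{L:2} in (P).}
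Choose $A''\in(A',A)$, and let $\Omega$ be the centered ball of volume $1/A''$. Its radius exceeds $r_0$. Set $\Gamma G=(G-A''\int_\Omega G)\un_\Omega$ and
$$f^\pm(x-u)=\Big\{A''\pm\frac{Ln^{-s}}{[\psi]}\Big(\psi_n(u)-A''\int\psi_n\Big)\Big\}\un_\Omega(u).$$
We have $|\psi_n(u)-\psi_n(0)|\le n^s[\psi]|u|^\beta$. For large $n$, the functions $f^\pm$ are thus densities of the class, with values in $[A',A]$ on $x-\Omega$. Under either of them,
$$\Var G(x-X_1)\ge A'\min_c\int_\Omega(G-c)^2=A'\|\Gamma G\|^2,$$
so that $\Var f_n(x)\geq A'V_n$. Half the difference of the two biases equals
$$\frac{Ln^{-s}}{[\psi]}\Big(D_n-\psi(0)+A''\int\psi_n\Big),$$
and $\int\psi_n\to0$. One of the two biases is at least this large in absolute value. All the assertions follow.

\paragraph{Proof of Lemma \ref{L:2} in (I).}
Choose $\delta>0$ such that $(2\pi)^{-d}\omega_d\delta^{2\beta+d}<L^2-L'^2$. Let $\phi$ be a smooth even density with $\hat\phi$ supported in $\{|\xi|\le\delta\}$, and set $\chi=\hat\phi^2/\int\hat\phi^2$. Define $\Gamma G$ by $\widehat{\Gamma G}=(\operatorname{Re}\hat G)\un_{|\xi|>\delta}$. For $|\eta|>2\delta$, set
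$$f^\pm(y)=\phi(y)\big(1\pm\e\cos(\eta\cdot y)\big),\qquad \e^2=2L'^2|\eta|^{-2\beta}/\|\phi\|^2 .$$
The Fourier transform of $f^\pm$ is $\hat\phi\pm\frac\e2[\hat\phi(\cdot-\eta)+\hat\phi(\cdot+\eta)]$, and the three terms have disjoint supports. Its Sobolev integral is at most $(2\pi)^{-d}\omega_d\delta^{2\beta+d}+L'^2(1+\delta/|\eta|)^{2\beta}$. Hence there is $\eta_0$ such that, for $|\eta|\geq\eta_0$, the $f^\pm$ are densities of the class and $1-\e^2/4\geq A'$.

Under either density, the integrated variance is
$$(2\pi)^{-d}\sum_j\int|\hat G_{n,j}|^2(1-|\widehat{f^\pm}|^2)\ \geq\ A'V_n .$$
Half the difference of the two biases has squared norm
$$L'^2|\eta|^{-2\beta}\int\Big|\sum_j\hat G_{n,j}(\xi)-1\Big|^2\chi(\xi-\eta)d\xi .$$
Taking real parts and using Jensen's inequality, we obtain
$$L'\,|(\hat\mu_n*\chi)(\eta)-1|\le|\eta|^\beta(R_n-A'V_n)^{1/2}\qquad(|\eta|\geq\eta_0).$$
In particular $V_n=O(n^{-2s})$, so that $\|\mu_n\|\|\psi_n\|=O(1)$ by \eqref{cs}.

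Now $\hat\psi_n(\eta)=n^{-qs}\hat\psi(n^{-s/\beta}\eta)$. By rescaling and by the continuity of translations in $L^2$,
$$\|\chi*(\hat\psi_n\un_{|\eta|\geq\eta_0})-\hat\psi_n\|=o(\|\hat\psi_n\|),\qquad (2\pi)^{-d}\int_{|\eta|\geq\eta_0}\hat\psi_n\to\psi(0).$$
Integrating $\hat\mu_n*\chi-1$ against $(2\pi)^{-d}\hat\psi_n$ over $\{|\eta|\geq\eta_0\}$ thus gives
$$L'|D_n-\psi(0)|\le n^s[\psi](R_n-A'V_n)^{1/2}+o(1),$$
which implies \eqref{red}.

\paragraph{Proof of Lemma \ref{L:3}.}
\emph{Step 1: the weights grow polynomially.} By \eqref{red}, $n^{2s}V_n$ is bounded. Choose a test $\phi$ with $\phi(0)=1$ and $[\phi]$ so small that $|\langle\mu_n,\phi_n\rangle-1|\le1/8$ for large $n$; a suitable dilate of $K_0/K_0(0)$ will do. For $j\le n\le(1+\delta)j$, we have
$$|\langle\mu_j,\phi_n-\phi_j\rangle|\le C\|\phi_{n/j}-\phi\|,\qquad \Big|\sum_{i=j+1}^n\langle\Gamma_{n,i},\phi_n\rangle\Big|\le\sqrt{(n-j)V_n}\,\|\phi_n\|\le C\sqrt\delta .$$
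Fix $\delta$ such that both bounds are at most $1/8$. Take the scalar product of $\phi_n$ with
$$\mu_n=\prod_{i=j+1}^n(1-\gamma_i)\,\mu_j+\sum_{i=j+1}^n\Gamma_{n,i}.$$
This gives $N\geq2/\delta$ such that $\prod_{i=j+1}^n(1-\gamma_i)\ge3/5$ whenever $N\le j\le n\le(1+\delta)j$. Hence $\gamma_n<1$ for $n>N$, and $W_n=\prod_{i=N+1}^n(1-\gamma_i)^{-1}$ is positive and grows at most polynomially.

On the other hand, $W_n^2V_n$ is nondecreasing, and $V_N>0$ since $\mu_N\neq0$. Thus $W_n\geq cn^s$ for some $c>0$. It follows that
$$\kappa:=\inf\Big\{z:\sum_{n>N}W_nn^{-z-1}<\infty\Big\}\in[s,\infty).$$
If $n\gamma_n$ has a finite limit, then $\log W_n/\log n$ has the same limit, which therefore equals $\kappa$.

\emph{Step 2: averaging over time.} Fix $\e\in(0,1/4)$ and, for $U\geq1$, set
$$w_n=n^{-\kappa-1}\min(n^\e,U^{2\e}n^{-\e}).$$
By the definition of $\kappa$, $\sum w_nW_n$ is finite and tends to infinity with $U$. For all $U$,
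\begin{equation}\label{ratio}
(n/j)^{-\kappa-1-\e}\le w_n/w_j\le(n/j)^{-\kappa-1+\e}\qquad(n\geq j).
\end{equation}
Set $Y_j=W_j\Gamma_{j,j}$. For $n>J\geq N$,
$$W_n\mu_n=W_J\mu_J+\sum_{j=J+1}^nY_j,\qquad \sum_{j=J+1}^n\|Y_j\|^2\le W_n^2V_n .$$
Consequently,
\begin{equation}\label{abel}
\sum_{n>J}w_nW_nD_n=O(1)+\sum_{j>J}\Big\langle Y_j,\sum_{n\geq j}w_n\psi_n\Big\rangle .
\end{equation}
The $O(1)$ is uniform in $U$, because $w_n\|\psi_n\|\le n^{-3/2+\e}\|\psi\|$. The double sum converges absolutely, because $\|\psi_n\|\sum_{J<j\le n}\|Y_j\|=O(W_n)$.

The change of variable $\theta=t^{-s}$ gives
$$\Psi:=\int_1^\infty\psi_t\,t^{-\kappa-1}dt=\frac{\bar\psi}{sp}.$$
By \eqref{ratio} and the convergence of Riemann sums in $L^2$,
$$\limsup_{j\to\infty}\ \sup_U\Big\|\frac1j\sum_{n\geq j}\frac{w_n}{w_j}\psi_{n/j}-\Psi\Big\|\le e(\e):=\|\psi\|\int_1^\infty(t^\e-t^{-\e})t^{s-\kappa-3/2}dt ,$$
and $e(\e)\to0$ as $\e\to0$. We dilate by $j$. For $J$ large enough, independently of $U$, and all $j>J$, this yields
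\begin{equation}\label{step2}
\Big\langle Y_j,\sum_{n\geq j}w_n\psi_n\Big\rangle\le\big(\|\Psi\|+2e(\e)\big)\,w_jj^{s+1/2}\|Y_j\| .
\end{equation}
If $Y_j\geq0$, then $\langle Y_j,g\rangle\le\|Y_j\|\|g_+\|$. Since $g\mapsto\|g_+\|$ is $1$-Lipschitz, $\Psi$ may then be replaced by $\Psi_+$ in \eqref{step2}.

\emph{Step 3: an inequality of Hardy--Copson type.} Set $\lambda=\kappa+\e-s>0$. For $J$ large enough and $n>J$, the Cauchy--Schwarz inequality gives
$$\sum_{j=J+1}^nj^{\lambda-1/2}\|Y_j\|\le(1+\e)\frac{n^\lambda}{\sqrt{2\lambda}}\,W_n\sqrt{V_n}.$$
Multiply by $w_nn^{s-\lambda}$ and sum over $n$. By \eqref{ratio},
$$\sum_{n\geq j}w_nn^{s-\lambda}\geq w_jj^{\kappa+1+\e}\sum_{n\geq j}n^{-1-2\lambda}\geq\frac{w_jj^{s+1-\lambda}}{2\lambda}.$$
Therefore
\begin{equation}\label{step3}
\sum_{j>J}w_jj^{s+1/2}\|Y_j\|\le(1+\e)\sqrt{2\lambda}\sum_{n>J}w_nW_n\,n^s\sqrt{V_n}.
\end{equation}

Set $\Lambda_\e=(1+\e)\sqrt{2\lambda}\,(\|\Psi\|+2e(\e))$. By \eqref{abel}--\eqref{step3}, the sum $\sum_{n>J}w_nW_n(D_n-\Lambda_\e n^s\sqrt{V_n})$ is bounded above uniformly in $U$. As $U\to\infty$, each $w_n$ stays bounded while $\sum w_nW_n\to\infty$. Hence $\liminf(D_n-\Lambda_\e n^s\sqrt{V_n})\le0$. Since $n^s\sqrt{V_n}$ is bounded, we conclude by letting $\e\to0$.

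\subsection{Proof of Theorem \ref{T:1}}\label{S:1}

Set $\theta(t)=\theta_1t^{-s}$. Since $p>q$, the function $\bar K$ is bounded and continuous, and
$$t^\kappa T_{\theta(t)}\bar K=t^\kappa\theta(t)^{-p}\int_0^{\theta(t)}T_zK\;pz^{p-1}dz .$$
This expression tends to $0$ as $t\to0$. Since $\kappa+sp=s(2p-q)$, its derivative in $t$ is $st^{\kappa-1}T_{\theta(t)}K^\sharp$. Multiplying \eqref{alg} by $n^\kappa$ and summing, we get $f_n(x)=\sum_jG_{n,j}(x-X_j)$ with
$$G_{n,j}=sn^{-\kappa}\int_{j-1}^jt^{\kappa-1}T_{\theta(t)}K^\sharp\,dt .$$
Thus $\sum_jG_{n,j}=T_{\theta_n}\bar K$, which gives the expectation. Moreover, pointwise,
\begin{equation}\label{sq}
\sum_jG_{n,j}^2\le s^2n^{-2\kappa}\int_0^nt^{2\kappa-2}\big(T_{\theta(t)}K^\sharp\big)^2dt .
\end{equation}
By Lemma \ref{L:1} and the identity $2\kappa-1+qs=2(\kappa-s)$, the integral of the right-hand side over $\R^d$ equals $v(\kappa)\|K\|^2/(n\theta_n^q)$. Both variance bounds follow.

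\subsection{Proof of Theorem \ref{T:2}}\label{S:2}

\paragraph{Upper bounds.}
In (I), $\|T_\theta K_0*f-f\|\le L\theta$, because $|1-\hat K_0(\xi)|\le|\xi|^\beta$. In (P), let $\theta\le r_0^\beta$, and let $G$ be even and supported in $\{|u|^\beta\le\theta\}$. Symmetrization gives
\begin{equation}\label{loc}
|T_\theta K_0*f(x)-f(x)|\le Lb_0\theta,\qquad \E G^2(x-X_1)\le(A+L\theta)\|G\|^2 .
\end{equation}
Rosenblatt's estimator with the best $\theta_1$ thus has $R\le R_0$ in both problems.

For \eqref{alg} with $K=K_0$, Theorem \ref{T:1} bounds the bias by $Lb_0\theta_np/(p+1)$ for large $n$. The variance term is at most $(A+o(1))v(\kappa)\|K_0\|^2/(n\theta_n^q)$. In (I), this is Theorem \ref{T:1}. In (P), we apply \eqref{loc} to the part $t\geq t_0$ of \eqref{sq}, with $t_0$ arbitrarily large; the part $t<t_0$ is uniformly $O(n^{-2\kappa})=o(n^{-2s})$. Optimizing $\theta_1$ gives $R\le P(\kappa)^{2s}R_0$.

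\paragraph{Lower bounds.}
We may assume that $R<\infty$, and we apply Lemma \ref{L:2}. For a linear estimator, set $\Lambda(\psi)=\|\psi\|$ and use \eqref{cs}. For a recursive estimator, the linearity of $\Gamma$ allows us to use Lemma \ref{L:3} and its $\Lambda(\psi)$. In both cases,
\begin{equation}\label{lin}
\psi(0)\le\limsup_{n\to\infty}\Big(|D_n-\psi(0)|+\Lambda(\psi)n^s\sqrt{V_n}\Big).
\end{equation}
If $\psi(0)>0$, then \eqref{red} and the Cauchy--Schwarz inequality give
$$\psi(0)^2\le R\big([\psi]^2/L'^2+\Lambda(\psi)^2/A'\big).$$
Let $L'\to L$ and $A'\to A$, replace $\psi$ by $\psi_t$, and optimize in $t$. Since $\Lambda(\psi_t)^2=t^{-qs}\Lambda(\psi)^2$, we obtain
\begin{equation}\label{low}
\psi(0)^2\le R\;\Phi\big([\psi]^2/L^2,\Lambda(\psi)^2/A\big).
\end{equation}
For linear estimators, $\psi=K_0$ and \eqref{dual} give $R\geq R_0$. This proves Part 1.

Now let the estimator be recursive. If $\kappa=s$, then $\Lambda=0$ and \eqref{low} is impossible. Hence $\kappa>s$. We take
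$$\psi(u)=K_0(0)\big(p-(p+1)|u|^\beta\big)\un_{|u|<1}\ \text{ in (P)},\qquad \hat\psi(\xi)=\big(k-(k-1)|\xi|^\beta\big)\un_{|\xi|<1}\ \text{ in (I)}.$$
In both problems, direct computation gives
$$\psi(0)=pK_0(0),\qquad[\psi]=(p+1)[K_0],\qquad T_\theta\psi=kT_\theta K_0-\theta\,\partial_\theta T_\theta K_0 .$$
The last identity holds for almost every $\theta$, at fixed $u\neq0$ in (P), and at fixed $\xi$ on the Fourier side in (I). An integration by parts in $\theta$ yields
$$\bar\psi=k\bar K_0-pK_0+p\bar K_0=K_0^\sharp .$$
By Lemma \ref{L:1}, $\Lambda(\psi)^2=p^2\|K_0\|^2/v(\kappa)$. Substituting in \eqref{low} and using \eqref{dual}, we get
$$R\geq R_0\,p^2(p+1)^{-2qs}\big(v(\kappa)/p^2\big)^{2s}=P(\kappa)^{2s}R_0\geq P_*^{2s}R_0 .$$
This proves Parts 2 and 3.

\subsection{Proof of Theorem \ref{T:3}}

Take $\gamma_n=1/n$ and $K_n=T_{\theta_n}K_0$. By \eqref{loc}, the bias is at most $(1+o(1))Lb_0\theta_n/(1-s)$, and the variance is at most $(A+o(1))\|K_0\|^2/((1+qs)n\theta_n^q)$. Since $(1-s)^{-q}/(1+qs)=P_+$, the best $\theta_1$ gives $R\le P_+^{2s}R_0$. Part 3 of Theorem \ref{T:2} then yields $P_+\geq P(1)>P_*$.

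For the lower bound, note that $G_{n,j}=\pi_{n,j}K_j$ with $\pi_{n,j}\geq0$ and $\sum_j\pi_{n,j}\le1$. With the map $\Gamma$ of Lemma \ref{L:2}, we use the array $\Gamma_{n,j}=(\Gamma G_{n,j})_+$. It satisfies the recursion of Lemma \ref{L:3}, because $1-\gamma_n\geq0$. We have $0\le\Gamma_{n,j}-\Gamma G_{n,j}\le A''\pi_{n,j}$, so this change alters $D_n$ by at most $A''\int|\psi_n|=o(1)$. It does not increase $V_n$. Thus \eqref{red} still holds, and so does \eqref{low} with $\Lambda(\psi)^2=\|\bar\psi_+\|^2/v(\kappa)$ and $\kappa>s$.

For $y\geq1$, take $\psi(u)=K_0(0)(1-r)\un_{r\le y}$, where $r=|u|^\beta$. Then $\psi(0)=K_0(0)$ and $[\psi]=[K_0]$. We have $\bar\psi\le0$ for $r\geq1$ and, for $r<1$,
$$\bar\psi(u)=pK_0(0)\int_{r/y}^1\theta^{k-1}\Big(1-\frac r\theta\Big)d\theta\ \downarrow\ \frac pkK_0(0)\Big(1-\frac{kr}{k-1}\Big)\qquad(y\to\infty).$$
Hence $\Lambda(\psi)^2\to\|K_0\|^2\,2(k-1)^{q+1}/(sk^{q+2})$, and \eqref{low} gives
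$$R\geq\Big(\frac{sk^{q+2}}{2(k-1)^{q+1}}\Big)^{2s}R_0 .$$
The expression in parentheses is smallest at $k=q+2$, where it equals $P_+$.

\subsection{Proof of Theorem \ref{T:4}}\label{S:4}

\paragraph{Lower bound.}
Consider an estimator with memory $m$ and $R<\infty$, and apply Lemma \ref{L:2}. Let $R_0'$ be the value of $R_0$ for $(L',A')$. By \eqref{dual}, some dilate $\psi$ of $K_0$ satisfies
$$R_0'=\psi(0)^2\big/\big([\psi]^2/L'^2+\|\psi\|^2/A'\big).$$
Set $\lambda=R_0'/(A'\psi(0))$ and $E_n=n^{2s}\sum_j\|\Gamma_{n,j}-\lambda n^{-2s}\psi_n\|^2$. Then
$$n^{2s}V_n=E_n+2\lambda D_n-\lambda^2\|\psi\|^2,\qquad \frac{L'^2}{[\psi]^2}(D_n-\psi(0))^2\geq-2A'\lambda(D_n-\psi(0))-\frac{A'^2\lambda^2[\psi]^2}{L'^2}.$$
Inserting these in \eqref{red} gives $A'\limsup E_n\le R-R_0'$.

For $n\geq N$, we have
$$\sum_{j\le N}G_{n,j}=c_n^\top M_n\cdots M_{N+1}\sum_{j\le N}M_N\cdots M_{j+1}\mathbf H_j .$$
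So $\sum_{j\le N}\Gamma_{n,j}$ lies in a space of dimension at most $m$ that does not depend on $n$. Its distance from $N\lambda n^{-2s}\psi_n$ is at most $n^{-s}\sqrt{NE_n}$. Dilating by $1/N$, we obtain a space $\mathcal E_N$ of dimension at most $m$ such that
\begin{equation}\label{dist}
\dist(\psi_{n/N},\mathcal E_N)^2\le(n/N)^{2s}E_n/\lambda^2\qquad(n\geq N).
\end{equation}

For $t\in[1,2]$, the function $\psi_t$ in (P), or its Fourier transform in (I), is a multiple of $(z-|\cdot|^\beta)_+$. The multiplier is bounded above and below, and $z$ runs over a nondegenerate compact interval of $(0,\infty)$. Take $4m+1$ equally spaced values $z_0,\ldots,z_{4m}$ covering this interval. The second differences centered at the odd indices are $2m$ hat functions of $|\cdot|^\beta$ with disjoint supports. Each has squared norm at least $c_1m^{-3}$.

For $2m$ orthonormal vectors, the squared distances to a space of dimension at most $m$ sum to at least $m$. So one of the hats is at squared distance at least $c_1m^{-3}/2$ from that space. It follows that $\dist(\psi_t,\mathcal E_N)^2\geq c_2m^{-3}$ for one of the $4m+1$ corresponding values of $t$.

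Taking $n=\lceil tN\rceil$ in \eqref{dist} and letting $N\to\infty$, we get $R-R_0'\geq c_3m^{-3}$. The constant $c_3$ stays bounded away from zero as $(L',A')\to(L,A)$. This proves the lower bound.

\paragraph{Upper bound.}
In both problems, integration gives, for $a\le b$,
$$\langle T_aK_0,T_bK_0\rangle=\|K_0\|^2\,b^{-q}\Big(1+\frac q2\Big(1-\frac ab\Big)\Big).$$
Let $e=1-a/b\le3/4$ and $\lambda\in[0,1]$. The squared norms of $\lambda T_aK_0+(1-\lambda)T_bK_0$ and of $T_{\lambda a+(1-\lambda)b}K_0$ both equal
$$\|K_0\|^2b^{-q}\big(1+q\lambda e+\tfrac12q(q+1)\lambda^2e^2+O(e^3)\big),$$
uniformly in $\lambda$. Hence
\begin{equation}\label{cubic}
\|\lambda T_aK_0+(1-\lambda)T_bK_0\|^2\le(1+Ce^3)\|T_{\lambda a+(1-\lambda)b}K_0\|^2 .
\end{equation}

Let $\theta_n=\theta_1n^{-s}$ be Rosenblatt's optimal sequence, and let $\delta_n$ be the integer power of $2$ in $[\sqrt{\theta_n}/m,2\sqrt{\theta_n}/m)$. The grids $\mathcal G_n=\{(i\delta_n)^2:i\geq1\}$ increase with $n$. Let $I_j(\theta)$ be the piecewise affine interpolant of $\theta\mapsto T_\theta K_0$ on $\mathcal G_j$, extended by a constant on $(0,\delta_j^2]$. Set
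$$F_n(\theta)=\sum_{j\le n}I_j(\theta)(x-X_j),\qquad Z_n(x)=\big(F_n((i\delta_n)^2)\big)_{1\le i\le m},\qquad f_n(x)=\frac{F_n(\theta_n)}n .$$
The function $F_n$ is constant on $(0,\delta_n^2]$ and affine between consecutive points of $\mathcal G_n$. Its values on $(0,(m\delta_n)^2]$ are therefore fixed linear functions of $Z_n(x)$. This interval contains $\theta_n$ and the $m$ nodes used at time $n+1$. Thus $f_n$ has memory $m$.

The kernel $I_j(\theta_n)$ is a convex combination of kernels $T_\theta K_0$ with mean parameter $\max(\theta_n,\delta_j^2)$. Since $1/s>2$,
$$\frac1n\sum_{j\le n}\max(\theta_n,\delta_j^2)\le\theta_n\Big(1+\int_0^1(4m^{-2}t^{-s}-1)_+dt\Big)\le\theta_n(1+Cm^{-4}).$$
If $\theta_n\geq\delta_j^2$, then \eqref{cubic} applies with $e\le2\delta_j/\sqrt{\theta_n}\le4(n/j)^{s/2}/m$. Otherwise $\|I_j(\theta_n)\|\le\|T_{\theta_n}K_0\|$. Since $3s/2<1$,
$$\frac1n\sum_{j\le n}\|I_j(\theta_n)\|^2\le(1+Cm^{-3})\|T_{\theta_n}K_0\|^2 .$$
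In (I), these two bounds give $R\le(1+Cm^{-3})R_0$. In (P), we apply \eqref{loc} to the terms $j>j_0$, with $j_0$ arbitrarily large. For large $n$, the first $j_0$ kernels are fixed and bounded, so they contribute $O(1/n)$ to the bias and $O(1/n^2)$ to the variance. The same conclusion follows.

\subsection{Proof of Proposition \ref{P:1} and of Corollaries \ref{C:1} and \ref{C:2}}\label{S:cor}

For $p>q+1$, the derivative of $\log P$ with respect to $p$ is
$$\frac{q+2}p-\frac q{p+1}-\frac1{p-q-1}.$$
It has the sign of $p^2-(q+1)p-(q+1)(q+2)$, whose positive root is $p_*$. At $p=2q+2$, that is, at $\kappa=1$, this polynomial equals $q(q+1)>0$. Hence $\kappa_*<1$.

The choice $p=\varphi(q+1)$ gives $P_*\le\frac12\varphi^3\frac{q+1}{q+2}(1+1/p)^{-q}$. Using $\log(1+1/y)>1/(y+1/2)$ and $\varphi>3/2$, we get
$$\log\frac{q+2}{q+1}+q\log\Big(1+\frac1p\Big)>\frac{\varphi+q}{\varphi(q+3/2)}>\frac1\varphi .$$
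This proves the bound. The limit follows from $p_*/q\to\varphi$, and Proposition \ref{P:1} is proved.

We turn to Corollary \ref{C:1}. For a kernel and a density as in its statement, with $\gamma_n=\kappa/n$, $\kappa>s$, and $h_n=cn^{-1/(d+4)}$, Proposition 1 of MPS states that \eqref{mps} satisfies
$$\E f_n(x)-f(x)=\frac\kappa{\kappa-s}Bh_n^2+o(h_n^2),\qquad \Var f_n(x)\sim\frac{\kappa^2}{2(\kappa-s)}\frac{f(x)\|K\|^2}{nh_n^d}.$$
We apply this with $\kappa=\kappa_*$ to $K_*=K^\sharp/k$, which satisfies the same assumptions as $K$. Its second moments are those of $K$ multiplied by
$$\frac1k\Big(\frac{(2p-q)p}{p+1}-p\Big)=\frac{\kappa-s}\kappa\cdot\frac p{p+1},$$
and $\|K_*\|=(sp/\kappa)\|K\|$ by Lemma \ref{L:1}. Relative to Rosenblatt's estimator with kernel $K$, the bias is therefore multiplied by $p/(p+1)$ and the variance by $v(\kappa)$. Optimizing $c$ gives the stated limit, which exceeds $\rho(d)$ because $P_*<P_+$.

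Finally, we prove Corollary \ref{C:2}. The upper bounds follow from the bias and variance bounds of Section \ref{S:2} and from
$$\min_{\theta>0}(a\theta+b\theta^{-q/2})=\Big(\frac a{qs}\Big)^{qs}\Big(\frac b{2s}\Big)^{2s}.$$
For the lower bounds, we may assume that $\ell<\infty$, so that $R<\infty$. Apply \eqref{lin} to the dilate $\psi_t$ for which $\Lambda(\psi_t)/[\psi_t]=z\sqrt{A'}/L$. The last assertion of Lemma \ref{L:2} gives $\psi(0)\le[\psi_t]\ell/L$. Letting $A'\to A$, we obtain
$$\ell\geq L^{qs}(z^2A)^s\,\psi(0)\,[\psi]^{-qs}\Lambda(\psi)^{-2s}.$$
For the two tests of Section \ref{S:2}, the right-hand side equals $\ell_0$ and $P(\kappa)^s\ell_0$ respectively.

\end{document}
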